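\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\FP}{{\mathbb P}}
\newcommand{\FQ}{{\mathbb Q}}
\newcommand{\Qdot}{\dot{\mathbb Q}}
\newcommand{\forces}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ltk}{{{<}\kappa}}
\newcommand{\lted}{{{\leq}\delta}}
\newcommand{\A}{{\cal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{MainTheorem}[theorem]{Main Theorem}
\newtheorem{Fact}[theorem]{Reflection Fact}
\newtheorem{CoverLemma}[theorem]{Cover Lemma}
\newtheorem{UnionLemma}[theorem]{Directed Union Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\nopagebreak\hfill$\square$\par\bigskip}

\title{Indestructible Weakly Compact Cardinals and Directed Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Apter and Hamkins
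that a cardinal whose weak compactness is indestructible after closure
point forcing is supercompact in the ground model. The proof combines one
application of $\Pi^1_1$-reflection with the fact that the ground model is
closed under sufficiently directed unions. It uses no large cardinal
embeddings and no forcing over auxiliary models.
\end{abstract}

\section{Introduction and Preliminaries}\label{s1}

Laver \cite{L} showed that the supercompactness of a cardinal $\kappa$ can
be made indestructible by $\ltk$-directed closed forcing. Apter and Hamkins
\cite{AH} proved a converse: if a preparation of the same general shape
makes even the weak compactness of $\kappa$ indestructible, then $\kappa$
was supercompact to begin with. Their proof derives an Approximation Lemma
from the Key Lemma of \cite{Gap}, and a Filter Extension Lemma from that.
It then collapses a hull containing the generic filter, embeds the result
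into another forcing extension, and applies the Approximation Lemma over
the ground of that extension. Mitchell \cite{Mi} later shortened the proof
of the Approximation Lemma, and Hamkins \cite{H} developed the analysis of
the embedding into a general theory.

Our aim is to dispense with the embedding and its analysis. If $\kappa$ is
not $\theta$-supercompact in $V$, then after a collapse two $\Pi^1_1$
sentences hold of a ground model structure of size $\kappa$: the set
$(P_\kappa\theta)^V$ is directed, and it carries no normal fine measure. We
reflect both to a small substructure $X$. The first puts $X\cap\theta$ in
$V$, and the principal ultrafilter at $X\cap\theta$ then refutes the
second. The full proof is in Section \ref{s2}, and Section \ref{s3}
compares it with earlier arguments.

Unexplained notation follows \cite{K}. We use weak compactness only through
inaccessibility and the following form of the Hanf--Scott theorem
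\cite[Theorem 6.4]{K}.

\begin{Fact}\label{reflect}
Let $\kappa$ be weakly compact, and let $H\supseteq\kappa$ be a structure
of size $\kappa$ in a finite language. Any $\Pi^1_1$ sentence true in $H$
is true in some $X\prec H$ with $|X|<\kappa$ and $X\cap\kappa\in\kappa$.
\end{Fact}

To get this from the usual statement that $\kappa$ is
$\Pi^1_1$-indescribable, copy $H$ onto $\kappa$ by a bijection
$\pi:\kappa\to H$. The sentence holds in $\pi[\alpha]$ for stationarily
many $\alpha$, while $\pi[\alpha]\prec H$ and
$\pi[\alpha]\cap\kappa=\alpha$ for club many $\alpha$.

\section{Indestructible Weakly Compact Cardinals}\label{s2}

A forcing notion has a {\it closure point} at the cardinal $\delta$ if it
factors as $\FP*\Qdot$, where $\FP$ is nontrivial, $|\FP|\leq\delta$, and
$\FP$ forces that $\Qdot$ is $\lted$-strategically closed. Here {\it
nontrivial} means that every condition has two incompatible extensions, so
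$\delta$ is infinite.\footnote{Nontriviality is tacit in \cite{AH} and
explicit in \cite{H}. It cannot be omitted: otherwise trivial forcing over
the model of \cite{AG}, in which the least measurable cardinal is
indestructible, would refute the theorem.} Strategic closure refers to the
game of length $\delta+1$ in which two players alternately build a
descending sequence. The second player moves at limit stages, and she must
have a strategy that always lets her continue.

\begin{MainTheorem}[Apter and Hamkins]\label{main}
Let $V[G]$ be an extension by forcing with a closure point below $\kappa$.
Suppose that $\kappa$ is weakly compact in $V[G]$ and in all of its
$\ltk$-directed closed forcing extensions. Then $\kappa$ is supercompact in
$V$.
\end{MainTheorem}

For the next two lemmas, let $W$ be an extension of $V$ by such a forcing
$\FP*\Qdot$, with closure point $\delta$, and let $g\subseteq\FP$ be the
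first part of the generic filter. The first lemma is standard.

\begin{CoverLemma}\label{cover}
If $E\in V$ and $f:\delta\to E$ is in $W$, then the range of $f$ is
included in a set $\sigma\subseteq E$ that lies in $V$ and has size at most
$\delta$ there.
\end{CoverLemma}

\begin{proof}
By strategic closure, $f\in V[g]$. Take a $\FP$-name $\dot f$ for it, and
let $\sigma$ be the set of $e\in E$ such that
$p\forces\dot f(\check\imath)=\check e$ for some $p\in\FP$ and $i<\delta$.
Each pair $\la p,i\ra$ contributes at most one element.
\end{proof}

Call a nonempty family $\A\in W$ {\it directed} if, for every
$\delta$-sequence in $W$ of members of $\A$, a single member of $\A$
includes all its terms. The proof of the next lemma adapts the known
argument for the approximation property by mixing names, which goes back to
Mitchell \cite{Mi}; see also \cite{HJ}.

\begin{UnionLemma}\label{union}
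If $E\in V$ and $\A\subseteq\wp(E)^V$ is a directed family in $W$, then
$\bigcup\A\in V$.
\end{UnionLemma}

\begin{proof}
Suppose that $\la p_0,\dot q_0\ra$ forces $\dot\A$ to be such a family and
its union $\dot S$ not to be in $V$. We work in $V$. Write
$\dot q'\leq^*\dot q$ for $\forces_\FP\dot q'\leq\dot q$. Say that $\dot q$
{\it splits} $p$ if there are $e\in E$ and $p^+,p^-\leq p$ with
$$\la p^+,\dot q\ra\forces\check e\in\dot S
\qquad\hbox{and}\qquad
\la p^-,\dot q\ra\forces\check e\notin\dot S.$$

Given $p\leq p_0$ and $\dot q\leq^*\dot q_0$, some $\dot q'\leq^*\dot q$
splits $p$. Indeed, take incompatible $u,v\leq p$. Since $\la u,\dot q\ra$
forces $\dot S\notin V$, it leaves $\check e\in\dot S$ undecided for some
$e\in E$. Choose $\la v',\dot s\ra\leq\la v,\dot q\ra$ deciding this
statement, and then $\la u',\dot r\ra\leq\la u,\dot q\ra$ deciding it the
other way. Let $\dot q'$ be the name that equals $\dot r$ below $u'$,
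equals $\dot s$ below $v'$, and equals $\dot q$ elsewhere.

Now list the conditions below $p_0$ in a $\delta$-sequence, and build a
$\leq^*$-descending sequence of names for a play of the game below
$\dot q_0$. The first player's $\xi$th move splits the $\xi$th condition on
the list. Each move of the second player is a name for the response given
by her strategy. The final move $\dot q^*$ then splits every $p\leq p_0$,
say with witnesses $e_p$, $p^+$ and $p^-$.

The set $\sigma=\{e_p\mid p\leq p_0\}$ has size at most $\delta$. By
directedness, there are $\la p,\dot q\ra\leq\la p_0,\dot q^*\ra$ and
$b\in V$ such that
$$\la p,\dot q\ra\forces
\check\sigma\cap\dot S\subseteq\check b\subseteq\dot S.$$
The extension $\la p^+,\dot q\ra$ of this condition forces
$\check e_p\in\dot S$, so $e_p\in b$. The extension $\la p^-,\dot q\ra$
forces $\check e_p\notin\dot S$, so $e_p\notin b$. This is a contradiction.
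\end{proof}

As in \cite{AH}, the Main Theorem reduces to a local statement. Given a
cardinal $\theta\geq\kappa$ of $V$, force over $V[G]$ with
${\rm Coll}(\kappa,\mu)$, where $\mu=(2^{\theta^{<\kappa}})^V$. This
forcing is $\ltk$-directed closed, so $\kappa$ stays weakly compact.
Appending it to $\Qdot$ preserves the closure point, since the second
player can follow her old strategy in the first coordinate and take lower
bounds in the second. It therefore suffices to prove the following theorem,
which is also from \cite{AH}.

\begin{theorem}\label{local}
Let $W$ be an extension of $V$ by forcing with a closure point at
$\delta<\kappa$, and let $\theta\geq\kappa$ be a cardinal of $V$. If, in
$W$, the cardinal $\kappa$ is weakly compact and
$(2^{\theta^{<\kappa}})^V$ has size $\kappa$, then $\kappa$ is
$\theta$-supercompact in $V$.
\end{theorem}

\begin{proof}
Suppose not. Note that $\kappa$ is inaccessible in $V$, as it is in $W$.
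Computing in $V$, let $D=P_\kappa\theta$, $\lambda=|D|$ and
$H=H_{\lambda^+}$. Then $H$ has size $\kappa$ in $W$. It contains all
ground model subsets of $D$, sequences of fewer than $\kappa$ such subsets,
and functions from $D$ to $\theta$. We view $H$ as a structure with $\in$
and constants for $\delta$, $\kappa$, $\theta$ and $D$. Let $\varphi(U)$ be
the first-order sentence, with an extra predicate $U$, saying that $U$ is a
normal fine $\kappa$-complete ultrafilter on $D$. We claim that in $W$ the
structure $H$ satisfies these two $\Pi^1_1$ sentences:
\begin{enumerate}
\item[(i)] For every $F:\delta\to D$, some $a\in D$ includes every $F(i)$.
\item[(ii)] No $U$ satisfies $\varphi(U)$.
\end{enumerate}

For (i), the Cover Lemma puts the range of $F$ inside a ground model set
$\sigma\subseteq D$ of size at most $\delta$, and we take
$a=\bigcup\sigma$.

For (ii), suppose that $U\in W$ satisfies $\varphi$ over $H$. Any $\delta$
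members of $U$ belong to a ground model set $\sigma\subseteq\wp(D)^V$ of
size at most $\delta$. In $V$, partition $D$ into cells according to
membership in the sets of $\sigma$. There are at most $2^\delta<\kappa$
cells, so one of them lies in $U$. This cell meets each of the given
members of $U$, and so is included in each. Hence the principal filters
$\{A\in\wp(D)^V\mid C\subseteq A\}$, for $C\in U$, form a directed family.
Their union is $U$, so $U\in V$ by the Directed Union Lemma. But then $U$
witnesses that $\kappa$ is $\theta$-supercompact in $V$, contrary to our
assumption.

By the Reflection Fact, applied in $W$, both sentences hold in some
$X\prec H$ with $|X|<\kappa$ and $X\cap\kappa\in\kappa$. Any member of $X$
of size less than $\kappa$ in $V$ is a subset of $X$, because $X$ contains
an enumeration of it by an ordinal in $X\cap\kappa$. In particular
$\delta\subseteq X$, so (i) in $X$ says exactly that $X\cap D$ is directed.
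Moreover, the members of $X\cap D$ are subsets of $X$, and $X\cap D$
contains $\{\xi\}$ for each $\xi\in X\cap\theta$. Thus
$$x=X\cap\theta=\bigcup(X\cap D)$$
is in $V$ by the Directed Union Lemma. Since its order type is less than
$\kappa$, we have $x\in D$.

Finally, let $U=\{A\in X\mid x\in A\subseteq D\}$, an ultrafilter on the
subsets of $D$ in $X$. We check that it satisfies the rest of $\varphi$
over $X$. It is fine because every $\xi\in X\cap\theta$ belongs to $x$. It
is $\kappa$-complete because a sequence in $X$ of length less than $\kappa$
has all its indices and terms in $X$; so if $X$ sees every term in $U$,
then $x$ lies in the intersection. It is normal because, for regressive
$f:D\to\theta$ in $X$, the value $\xi=f(x)$ belongs to $x\subseteq X$, and
so $f^{-1}\{\xi\}\in U$. This contradicts (ii) in $X$.
\end{proof}

\section{Concluding Remarks}\label{s3}

The shortest earlier route we know of is the proof in \cite{AH} with
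Mitchell's argument substituted for the proof of the Approximation Lemma.
Our proof keeps a forcing argument of that kind, for which we claim no
novelty. In fact, given the Cover Lemma, the Directed Union Lemma is
equivalent to the Approximation Lemma. A set is the directed union of its
intersections with ground model sets of size at most $\delta$, and on any
such small set a directed union agrees with one of its members. Likewise,
the verification of (ii) does the work of the Filter Extension Lemma.

The saving is in the use of weak compactness. The earlier route needs a
$\ltk$-closed hull containing the generic filter, a factorization of its
collapse as $M[g][\tilde H]$, and an embedding $j$ of that model into
$N[g][j(\tilde H)]$. It then shows that $j[\theta]$ lies in the target
model, and uses covering in $M$ and approximation in $N$ to bring it down
to $N$. All of this is replaced here by reflecting sentence (i) along with
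sentence (ii). The only pair of models in the proof is $V\subseteq W$, and
$X$ knows nothing about the forcing.

Two further ideas have precedents. Hamkins and Shelah \cite{HS} showed that
$(P_\kappa\theta)^V$ is closed under small, sufficiently directed unions
after small forcing followed by $\ltk$-closed forcing, and deduced that
normal fine measures concentrate on it. In their setting the directed
family already lies in $V[g]$, which need not happen here. Obtaining
supercompactness from second-order reflection is due to Magidor \cite{Ma}.
The particular device of reflecting the nonexistence of a normal fine
measure, and refuting it with the point $X\cap\theta$, appears in Hamkins
and Yao \cite{HY} for a single universe. What we add is the observation
that covering, reflected as a $\Pi^1_1$ sentence, puts that point in the
ground model, so that the device works across the extension.

Since Theorem \ref{local} has the same cardinal bound as in \cite{AH}, it
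can replace the original in the applications given there. Our argument does
not address the conjecture of \cite{AH} that an indestructible weakly
compact cardinal is equiconsistent with a supercompact cardinal.

\end{document}
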